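\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb R}\def\cc{\mathbb C}\def\p{\partial}\def\i{\mathrm i}
\def\cV{\mathcal V}\def\cN{\mathcal N}\def\cC{\mathcal C}\def\cH{\mathcal H}
\def\cT{\mathcal T}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cO{\mathcal O}\def\cZ{\mathcal Z}
\def\bD{\mathbf D}\def\bP{\mathbf P}\def\bM{\overline M}
\def\WF{\mathrm{WF}}\def\tr{\operatorname{tr}}\def\dv{\operatorname{div}}
\def\Ker{\operatorname{Ker}}\def\supp{\operatorname{supp}}
\def\ret{\mathrm{ret}}\def\adv{\mathrm{adv}}\def\TT{\mathrm{TT}}\def\coinf{C_{\rm c}^\infty}

\begin{document}
\title[Hadamard states for linearized gravity on AdS spacetimes]{Hadamard states for linearized gravity on asymptotically anti-de Sitter spacetimes}
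\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the linearized Einstein equations with Dirichlet boundary conditions admit pure Hadamard states on every smoothly conformally compact, spatially compact, asymptotically anti-de Sitter Einstein spacetime of dimension at least four. No symmetry, smallness or stability of the background is assumed.

We first construct the retarded and advanced propagators and show that their singularities are reflected at conformal infinity. Near each interior light ray, a pseudodifferential gauge projection writes the commutator as a square. We subtract these squares one at a time, and high-frequency cutoffs make the resulting series converge. A regularizing correction then gives exact positivity and gauge invariance.
\end{abstract}
\maketitle

\section{Introduction}

The existence of Hadamard states is a delicate question for gauge fields. The hyperbolic operator obtained by fixing the gauge is symmetric only for an indefinite fiber metric, so positivity has to be recovered on the gauge-invariant observables. For the linearized Yang--Mills equation, G\'erard and Wrochna \cite{GW} achieved this with three devices:
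\begin{itemize}
\item a pseudodifferential factorization of the wave operator;
\item a projection onto a complement of the pure gauge data, on which the charge has a sign;
\item high-frequency cutoffs and smoothing corrections, which make approximate identities exact.
\end{itemize}

We apply these ideas to gravity on asymptotically anti-de Sitter spacetimes, the setting of the AdS/CFT correspondence. Three new obstacles appear. First, the spacetime has no Cauchy surface. Every spacelike slice misses the light rays that reach infinity at its edge, so no pseudodifferential calculus in the interior of one slice sees the whole phase space. Secondly, the background must solve the Einstein equations and cannot be deformed to a static one. Thirdly, the gauge-fixed equations have singular couplings at infinity, so the theory of the scalar Klein--Gordon equation does not apply as it stands.

\subsection*{Framework}
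Let $(M,g)$ be a Lorentzian manifold of dimension $n+1\geq4$.

\begin{hypothesis}\label{h1}
$\mathrm{Ric}_g=-ng$, and $M$ is the interior of a connected manifold with boundary $\bM$. For a boundary defining function $x$, the metric $\hat g=x^2g$ extends to a smooth Lorentzian metric on $\bM$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
There is a smooth proper function $t:\bM\to\rr$ such that $dt$ is everywhere timelike for $\hat g$.
\end{hypothesis}

Examples are anti-de Sitter space, the Kruskal extension of Schwarzschild--anti-de Sitter space, and time slabs in the four-dimensional solutions of Friedrich \cite{Fr} with compact slices.

Let $P$ be twice the linearization at $g$ of the Einstein tensor with cosmological term, and let $\delta=-\dv$. The gauge-invariant observables are labelled by the \emph{conserved} test tensors
\[
\cV=\{f\in\coinf(M;S^2T^*M\otimes\cc):\ \delta f=0\}.
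\]
We call a tensor $h$ \emph{Dirichlet} if the components of $h$ and $\nabla h$, in a frame $x\p_x,x\p_{y^1},\dots,x\p_{y^n}$ at the boundary, are $O(x^n)$ locally uniformly in $t$. Such perturbations leave the conformal boundary metric fixed.

In Thm.~\ref{main1} we show that $Ph=f$ has retarded and advanced Dirichlet solutions $h^{\ret/\adv}[f]$ for every $f\in\cV$. The commutator is
\begin{equation}\label{defE}
E(f,f')=\i\big(f\,|\,h^\ret[f']-h^\adv[f']\big).
\end{equation}
Its radical $\cV_0\subset\cV$ consists of the observables that vanish by virtue of the field equation and the boundary condition. The quantum theory is the CCR algebra of $(\cV/\cV_0,E)$.

\subsection*{Hadamard two-point functions}
Let $\cN=\cN^+\cup\cN^-$ be the set of nonzero null covectors over $M$, split by their sign on future timelike vectors. Two hermitian bidistributions $\lambda^\pm$ on symmetric $2$-tensors over $M$ are the two-point functions of a quasi-free \emph{Hadamard state} if
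\[
\begin{array}{rl}
\text{(ccr)}&\lambda^+-\lambda^-=E\ \text{ and }\ \lambda^-(f,f)=\lambda^+(\bar f,\bar f)\ \text{ on }\cV,\\[1mm]
\text{(g.i.)}&\lambda^\pm=0\ \text{ on }\cV\times\cV_0,\\[1mm]
\text{(pos)}&\lambda^\pm\geq0\ \text{ on }\cV,\\[1mm]
(\mu\text{sc})&\WF'(\lambda^\pm)\subset\cN^\pm\times\cN^\pm.
\end{array}
\]
We denote by $\cC\subset\cN\times\cN$ the set of pairs that lie on the same null geodesic, continued by reflection at $\p\bM$.

\subsection*{Main results}
The first theorem provides the classical theory.

\begin{theorem}\label{main1}
Assume Hypotheses \ref{h1} and \ref{h2}. For each $f\in\cV$ the equation $Ph=f$ has smooth Dirichlet solutions $h^\ret[f]$ and $h^\adv[f]$, vanishing for $t\ll0$ and $t\gg0$ respectively. The form \eqref{defE} does not depend on their choice. It is hermitian, and $P\coinf\subset\cV_0$.
\end{theorem}

\begin{theorem}\label{main2}
Assume Hypotheses \ref{h1} and \ref{h2}. Then linearized gravity on $(M,g)$ with Dirichlet boundary conditions has a pure quasi-free Hadamard state. Its two-point functions satisfy
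\[
\WF'(\lambda^\pm)\subset\cC\cap(\cN^\pm\times\cN^\pm),\qquad \lambda^\pm(f,f)\leq C\|G\Theta f\|^2_{\cH}.
\]
Here $G\Theta f$ is the transverse traceless solution generated by $f$, and $\|\cdot\|_\cH$ is its energy norm up to the conformal boundary (see Subsect.~\ref{ss:energy}).
\end{theorem}

\subsection*{Known results}
For linearized gravity on globally hyperbolic spacetimes, gauge invariance and positivity modulo smooth terms were obtained in \cite{GMW}. Hadamard states were constructed by G\'erard \cite{Ge} for compact Cauchy surfaces, and by G\'erard, Molodyk and Wrochna \cite{GMoW} on asymptotically flat spacetimes. Existence on general backgrounds is described as an open problem in \cite{CMSS}.

On asymptotically anti-de Sitter spacetimes the microlocal theory concerns scalar fields. Vasy \cite{V} proved well-posedness and propagation of singularities. Hadamard states were then studied in \cite{W,DF,GaW,DM}. Contini and Strohmaier \cite{CS} recently treated scalar fields with a regular timelike Dirichlet boundary, by deformation to the ultrastatic case.

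For gravity, the linear dynamics and the graviton propagator on exact anti-de Sitter space are given in \cite{IW,DFMMR}. The nonlinear initial-boundary value problem is solved in \cite{Fr,EK}. We know of no earlier construction of Hadamard states for gravity on an asymptotically anti-de Sitter background without symmetry.

\subsection*{Summary of the construction}
We reduce the observables to transverse traceless tensors and lift these to the Ricci-flat cone over $M$. There the equation becomes a wave system whose leading singularity at $x=0$ is scalar. This gives the propagators and the reflection law. The lift is the usual ambient or tractor description of Einstein metrics \cite{BEG}; Hadfield \cite{Ha} used it for tensor Laplacians on asymptotically hyperbolic spaces.

Near an interior null covector, the factorization and gauge projection of \cite{GW} write $\pm E$ as a square. Summing these squares with a partition of unity would create cross terms between reflected rays. Instead we subtract from a solution a piece that carries its singularities near the given ray. We choose this piece so that $E$ changes by one square, up to a regularizing form. This is a version of the IMS localization formula \cite{CFKS}.

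Finitely many steps remove all singularities on the rays through a given compact set. Rays tangent to the boundary never enter $M$, so we do not have to analyze them. High-frequency cutoffs then make the infinite sum of squares converge. The remainder is split into its positive and negative parts, and a purification as in \cite{MV} gives exact gauge invariance.

\subsection*{Outlook}
Condition $(\mu\text{sc})$ is proved over all of $M$, together with an energy bound up to the boundary. We do not prove the holographic Hadamard condition of \cite{W}, which also constrains covectors over $\p\bM$. For even $n$, Hypothesis \ref{h1} excludes metrics whose expansion at infinity contains logarithms.

\subsection*{Structure of the paper}
Sect.~\ref{s2} treats the classical theory and Sect.~\ref{s3} the reflection of singularities. Sect.~\ref{s4} contains the local step of the construction, and Sect.~\ref{s5} the proof of Thm.~\ref{main2}. Appendix \ref{sA} recalls the pseudodifferential tools. Appendix \ref{sB} proves three auxiliary results.

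\section{Classical theory}\label{s2}

\subsection{Notation}
The pairing $(\cdot|\cdot)$ is defined by $g$ and is antilinear in the first argument. Let $V_0,V_1,V_2$ be the complexified bundles of scalars, $1$-forms and \emph{trace-free} symmetric $2$-tensors. Let $K$ be the trace-free part of the symmetrized gradient on $V_1$, so that $K^*=\delta$. With $\Delta_L$ the Lichnerowicz operator, set $D_i=\Delta_L+2n$ on $V_i$. Since $g$ is Einstein,
\begin{equation}\label{inter}
D_2K=KD_1,\qquad \delta D_i=D_{i-1}\delta,\qquad \delta K=\tfrac12D_1+\big(\tfrac12-\tfrac1{n+1}\big)d\delta .
\end{equation}

A section of $V_2$ with $\delta h=0$ is called TT. One has $P^*=P$ and $\delta P=0$, and $Ph=D_2h$ if $h$ is TT. We write $\cV_\TT$ and $\cV'_\TT$ for the spaces of compactly supported TT tensors that are smooth, respectively distributional. Sobolev norms of order $s$ on a compact subset of $M$ are denoted by $\|\cdot\|_s$.

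By the Einstein equations we can choose $x$ so that, near $\p\bM$,
\begin{equation}\label{FG}
\hat g=dx^2+k(x),\qquad \p_xk(0)=0,
\end{equation}
where $k(x)$ is a family of Lorentzian metrics on $\p\bM$; see \cite{Gr}. Estimates near the boundary are always made on compact intervals of $t$.

\subsection{Reduction to TT observables}

\begin{lemma}\label{proj}
There are real operators $\Pi$, acting on $V_2$, and $\Theta$, acting on symmetric $2$-tensors, with the following properties.
\begin{enumerate}
\item Each is the sum of a properly supported operator in $\Psi^0$ and a continuous operator $\cE'\to\coinf$. Both map $\cE'$ to $\cV'_\TT$ and are the identity on $\cV'_\TT$.
\item $\Pi f-f$ is smooth if $\delta f$ is smooth.
\item $\Theta f-f\in P\coinf$ if $f\in\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
A direct computation gives
\[
L\phi:=P(\phi g)=-(n-1)(S-g\tr S),\qquad S=\nabla^2\phi-\phi g .
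\]
Hence $L^*=\tr P$, and $L\phi=0$ if and only if $\nabla^2\phi=\phi g$. For such $\phi$ and $f\in\cV$ we get $(\phi|\tr f)=(\nabla^2\phi|f)=0$.

Let $B_K$ and $B_L$ be the right inverses of $K^*$ and $L^*$ given by Prop.~\ref{bog}. Set $\Pi=1-B_K\delta$, and let $\Theta f$ be $\Pi$ applied to the trace-free part of $f-PB_L\tr f$. If $f\in\cV$, this last tensor is already TT. All the assertions follow.
\end{proof}

\subsection{The cone}
The metric $\tilde g=-dr^2+r^2g$ on $\rr_+\times M$ is Ricci-flat. The field $X=r\p_r$ satisfies $\tilde\nabla X=1$ and is annihilated by the curvature $\tilde R$. Let $\cT=TM\oplus\rr X$ be the tangent bundle of the cone along $r=1$. Its induced connection is
\[
\cD_vX=v,\qquad \cD_vv'=\nabla_vv'+g(v,v')X .
\]

A tensor $H$ on the cone has \emph{weight} $w$ if $\tilde\nabla_XH=wH$. It is then determined by a tensor over $\cT$, on which $-\tilde\Box$ acts as $\Box_w:=-\cD^a\cD_a+w(w+n)$.

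Let $\bD=\Box_0+2\tilde R$ be the Lichnerowicz operator of the cone on symmetric $2$-tensors of weight $0$. It is formally selfadjoint. The properties of $\tilde g$ and $X$ give
\begin{equation}\label{cone}
\tr\bD H=\Box_0\tr H,\qquad \widetilde\dv\,\bD H=\Box_{-1}\widetilde\dv H,\qquad \iota_X\bD H=\Box_1\iota_XH+2\,\widetilde\dv H .
\end{equation}

We identify sections $h$ of $V_2$ with trace-free sections of $S^2\cT$ annihilated by $\iota_X$. For these, $\widetilde\dv\, h=\dv h$ in every weight. The Ricci tensor of the cone over an arbitrary metric $g$ is the pull-back of $\mathrm{Ric}_g+ng$. Linearizing this identity, we obtain
\begin{equation}\label{lift}
\bD h=D_2h+Y\delta h
\end{equation}
for some differential operator $Y$.

\begin{lemma}\label{ext}
The bundle $\cT$, with its metric and connection, extends smoothly to $\bM$. If $D$ is $\bD$ (with $w=0$) or $\Box_w$, then
\begin{equation}\label{bP}
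\bP:=x^{-\frac{n+3}2}Dx^{\frac{n-1}2}=-\hat\Box+\frac c{x^2}+\frac Wx,\qquad c=\Big(w+\frac n2\Big)^2-\frac14 .
\end{equation}
Here $\hat\Box$ is the d'Alembertian of $\hat g$ and $\cD$, and $W$ is an endomorphism smooth on $\bM$.
\end{lemma}

\begin{proof}
Let $E_a$ be a $k(x)$-orthonormal frame that is $\hat g$-parallel along $\p_x$, and let $\eta_{ab}=k(E_a,E_b)$. Set $\ell=\frac12k^{-1}\p_xk$, which is $O(x)$ by \eqref{FG}. Define
\[
e_a=xE_a,\qquad \nu=x\p_x,\qquad Y_+=x^{-1}(X+\nu),\qquad Y_-=x(X-\nu).
\]
The frame $(Y_+,Y_-,e_a)$ has constant scalar products and is $\cD$-parallel along $\p_x$. With $\omega$ the connection coefficients of $k(x)$,
\[
\cD_{E_a}Y_+=x^{-1}\ell_a^be_b,\qquad \cD_{E_a}Y_-=2e_a-x\ell_a^be_b,\qquad \cD_{E_a}e_b=\omega_{ab}^ce_c+\eta_{ab}Y_+-\ell_{ab}\nu .
\]
Since $\nu=\frac12(xY_+-x^{-1}Y_-)$, all coefficients are smooth up to $x=0$. This frame defines the extension.

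The tensor $\tilde R$ is the curvature $2$-form of $\cD$, composed with the projection $\cT\to TM$. This projection sends $Y_+,Y_-,e_a$ to $\p_x,-x^2\p_x,xE_a$. By antisymmetry, $\tilde R\in xC^\infty(\bM)$.

Finally, conformal covariance of the wave operator gives
\[
\cD^a\cD_a+\tfrac{n^2-1}4=x^{\frac{n+3}2}\big(\hat\Box-\tfrac{n-1}{4n}\mathrm{Scal}_{\hat g}\big)x^{-\frac{n-1}2},
\]
and \eqref{bP} follows.
\end{proof}

We use $w\in\{-1,0,1\}$, so $c\geq0$ because $n\geq3$. Near the boundary we work in the above frame and conjugate by $|\det k|^{1/4}$. The equation $\bP u=0$ then reads
\begin{equation}\label{ode}
\p_x^2u=\big(cx^{-2}+Wx^{-1}+Q(x,y,D_y)\big)u .
\end{equation}
The operator $Q$ has smooth coefficients and scalar principal symbol $-p$, where $p=-k^{ab}\eta_a\eta_b$.

\subsection{The mixed problem}
In this subsection $L^2$ and $H^1_0$ refer to $\bM$ with the metric $\hat g$, on compact time intervals. Fix a small $x_0>0$ and a finite family $\cZ$ of vector fields, acting through $\cD$. We require that they annihilate $x$ on $\{x\leq x_0\}$, span at least the directions tangent to the level sets of $x$ on $\{x\leq2x_0\}$, and span all directions elsewhere.

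\begin{proposition}\label{wp}
Let $c\geq0$. Let $\varphi$ be smooth on $M$ and zero for $t\ll0$, with $\cZ^\alpha\varphi\in L^2$ for all $\alpha$. Then $\bP u=\varphi$ has a unique solution that vanishes for $t\ll0$ and has $\cZ^\alpha u\in H^1_0$ for all $\alpha$. Moreover
\begin{equation}\label{en}
\sum_{|\alpha|\leq m}\|\cZ^\alpha u\|_{H^1(t\leq t_1)}\leq C\sum_{|\alpha|\leq m}\|\cZ^\alpha\varphi\|_{L^2(t\leq t_1)},
\end{equation}
where $C$ depends only on $m$ and on the time interval.
\end{proposition}

\begin{proof}
On $\{x\geq\varepsilon\}$ the Dirichlet problem has smooth coefficients, hence a smooth retarded solution. Apply the energy identity with a positive auxiliary fiber metric and a timelike multiplier that annihilates $x$ near the boundary. Keep the term $c|u|^2/x^2\geq0$ in the energy density. There is no flux through $x=\varepsilon$, and $\|Wu/x\|\leq C\|u\|_{H^1}$ on each slice by Hardy's inequality. Gronwall's lemma gives \eqref{en} for $m=0$, uniformly in $\varepsilon$.

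Each $Z\in\cZ$ commutes with $c/x^2$ near the boundary. On $\{x_0\leq x\leq2x_0\}$ we can eliminate $\p_x^2$ using the equation. Therefore
\[
[\bP,Z]=a\bP+\sum_iB_iZ_i+B_0+x^{-1}W',
\]
where $Z_i\in\cZ$, the $B_i$ have order one, and all coefficients are smooth on $\bM$. Induction gives \eqref{en} for all $m$, uniformly in $\varepsilon$. A weak limit as $\varepsilon\to0$ is the required solution. The energy identity with $\varepsilon=0$ gives uniqueness on each set $\{t\leq t_1\}$.
\end{proof}

We thus obtain propagators $G_{\ret/\adv}$ for $\bD$, and we set $G=G_\ret-G_\adv$. They have the following properties.

First, Green's formula gives $G_\ret^*=G_\adv$. Hence they extend continuously to maps $\cE'(M)\to\cD'(M)$.

Secondly, let $F\in\cE'(M)$ and $u=x^{-(n-1)/2}G_{\ret/\adv}F$. The transpose of \eqref{en} shows that, near the boundary,
\begin{equation}\label{apriori}
u\in L^2_xH^{-m}_{y,\rm loc}\quad\text{for some }m .
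\end{equation}
The same holds for the distributional kernels, with their second argument included among the variables $y$.

Thirdly, every point of $M$ has arbitrarily small globally hyperbolic neighborhoods $U$ on which $G_{\ret/\adv}$ restrict to the propagators of $\bD|_U$. Indeed, for a short time the local solution does not reach the boundary, and uniqueness applies.

\begin{proposition}\label{tt}
If $f\in\cV_\TT$, then $h=G_{\ret/\adv}f$ is a Dirichlet TT tensor and $Ph=f$. If $f\in\cV'_\TT$, then $Gf$ is TT and $D_2Gf=0$.
\end{proposition}

\begin{proof}
Let $H=G_\ret f$. By Lemma \ref{frob}, the components of $H$ in the frame $(Y_\pm,e_a)$ are $O(x^n)$. The same holds after applying tangential derivatives and up to two factors $x\p_x$.

The components of $X$ and $\nu$ are $O(x^{-1})$. So $\tr H$, $\widetilde\dv H$ and $\iota_XH$ are $O(x^{n-1})$, together with their tangential derivatives and one derivative $x\p_x$. Since $n\geq3$, their products with $x^{-(n-1)/2}$ lie in the uniqueness class of Prop.~\ref{wp}. By \eqref{cone} they vanish, in this order.

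Hence $H$ is a TT tensor $h$, and $Ph=f$ by \eqref{lift}. It is Dirichlet because $h(\nu,\cdot)=xH(Y_+,\cdot)$. The advanced case is identical. For distributions, mollify $f$ and apply $\Pi$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main1}]
Write $f=\Theta f+Ph_0$ with $h_0\in\coinf$, and set $h^{\ret/\adv}[f]=G_{\ret/\adv}\Theta f+h_0$.

For two Dirichlet tensors whose supports overlap in a compact time interval, the boundary term at $x=\varepsilon$ in Green's formula for $P$ is $O(\varepsilon^n)$. Therefore
\[
(f|h^\ret[f'])=(h^\adv[f]|f')
\]
for any choice of the two solutions. So $E$ is independent of the choices and hermitian. If $f'=Ph_0$ we may take $h^\ret[f']=h^\adv[f']=h_0$, and hence $f'\in\cV_0$.
\end{proof}

\subsection{The energy space}\label{ss:energy}
For a solution $h$ set $u=x^{-(n-1)/2}h$ and $\|h\|_\cH=\|u\|_{H^1(0\leq t\leq1)}$. The norm is computed in $S^2\cT$ with a real positive auxiliary metric. Let $\cH$ be the completion of $G\cV_\TT$.

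By \eqref{en}, another time interval gives an equivalent norm. So $\cH$ is a space of TT solutions satisfying \eqref{apriori}. Also, $G$ maps the $L^2$ elements of $\cV'_\TT$ continuously into $\cH$.

Let $\chi(t)$ pass from $0$ to $1$, and set $q(h,h')=([\bP,\chi]u\,|\,\i u')_{\hat g}$. This is a bounded hermitian form on $\cH$. By Green's formula,
\begin{equation}\label{q}
q(Gf,h)=(f|\i h)\quad (f\in\cV'_\TT\cap L^2,\ h\in\cH),\qquad E(f,f')=q(G\Theta f,G\Theta f') .
\end{equation}

\section{Reflection of singularities}\label{s3}

\subsection{Broken rays}
Parametrize the null geodesics of $\hat g$ by $t$. By \eqref{FG} they satisfy $|\ddot x|\leq C(|x|+|\dot x|)$ near the boundary. Hence a geodesic coming from $M$ meets $\p\bM$ transversally. On a compact time interval, the time between two such meetings is bounded below.

At each meeting we continue the geodesic by reversing the momentum $\xi$ dual to $x$. The resulting \emph{broken rays} exist for all $t$, preserve $\cN^\pm$, and depend continuously on their initial point. In particular, the rays that meet an open subset of $\cN$ fill an open subset of $\cN$. Those passing over a compact subset of $M$ fill a closed subset.

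\subsection{The reflection law}
For smooth coefficients the next result is classical \cite{T}, and for scalar equations it is part of \cite{V}. We need it for systems, and we allow $y$ to contain additional variables on which \eqref{ode} does not depend.

\begin{proposition}\label{refl}
Let $u$ satisfy \eqref{ode} and \eqref{apriori}, with $c=(n^2-1)/4$. For $\zeta=(y,\eta)$ with $p(0,\zeta)>0$, let $\gamma_\pm(\zeta)$ be the short half-bicharacteristics $\xi=\pm\sqrt p$, $x>0$, issued from $\zeta$. Then $\gamma_+(\zeta)\subset\WF(u)$ if and only if $\gamma_-(\zeta)\subset\WF(u)$.
\end{proposition}

\begin{proof}
By symmetry, suppose that $u$ is regular on $\gamma_-(\zeta)$ for one $\zeta$, and hence for all $\zeta$ in an open conic set $O$. For $a\in\coinf(O)$ write $a_\mu=a(y,D_y/\mu)$, with $\mu\to\infty$. All norms are $L^2$ norms in $y$. Consider the statement
\begin{quote}
$(\mathrm H_s)$: every $\zeta\in O$ has a neighborhood $O_0\subset O$ and an $\varepsilon>0$ such that, for all $a\in\coinf(O_0)$,
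\[
\sup_{0<x\leq\varepsilon}\big(\|a_\mu\p_xu\|+(\mu+x^{-1})\|a_\mu u\|\big)=O(\mu^{-s}).
\]
\end{quote}
It holds for some $s$ by Lemma \ref{frob}. If it holds for all $s$, then interior propagation of Sobolev regularity shows that $u$ is regular on all $\gamma_+(\zeta)$, $\zeta\in O$. So it suffices to prove $(\mathrm H_s)\Rightarrow(\mathrm H_{s+1/2})$.

Fix $\zeta\in O_2\Subset O_1\Subset O_0$. Decrease $\varepsilon$ so that, for $x\in[0,\varepsilon]$, both flows keep $\overline{O_2}$ inside $O_1$ and $\overline{O_1}$ inside $O_0$. Terms microsupported away from $O_0$ contribute $O(\mu^{-\infty})$ by Lemma \ref{frob}, and we omit them. In particular we may modify $Q$ away from $O_0$ so that it becomes elliptic.

Prop.~\ref{fact}, with $x$ as the time variable, gives $b_\pm(x)\in\Psi^1$ with principal symbols $\pm\sqrt p$. The functions $u_\mp=(\p_x-\i b_\pm)u$ satisfy
\begin{equation}\label{split}
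(\p_x+\i b_\pm)u_\mp=(cx^{-2}+Wx^{-1})u
\end{equation}
modulo smoothing terms. Set $x_\mu=\mu^{-1/2}$. By $(\mathrm H_s)$, the right side of \eqref{split}, localized in $O_0$, has norm $O(\mu^{-s-1/2})$ in $L^1([x_\mu,\varepsilon];L^2_y)$.

\emph{Step 1: the incoming wave.} Near $x=\varepsilon$ the potential is smooth, so the full equation has a factorization with a root $\tilde b_+\in b_++\Psi^0$. The function $(\p_x-\i\tilde b_+)u$ solves a first order equation with characteristics $\gamma_-$, and it is regular on them. Its trace at $x=\varepsilon$ is therefore microlocally smooth. It follows that $u_-(\varepsilon)=O(\mu^{-s-1})$ on the image of $O_1$ under the flow. The transport estimate \eqref{transp} now gives
\[
\sup_{x_\mu\leq x\leq\varepsilon}\|a_\mu u_-(x)\|=O(\mu^{-s-1/2}),\qquad a\in\coinf(O_1).
\]

\emph{Step 2: the boundary layer.} Let $a\in\coinf(O_1)$ and $v=a_\mu u$. Choose a positive symbol that equals $\sqrt{p(0,\cdot)}$ near $\supp a$ and is constant outside a compact set. Let $A$ be $\mu$ times its semiclassical Weyl quantization. Then $A$ is selfadjoint and $\mu/C\leq A\leq C\mu$ for large $\mu$.

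Since $p(x)-p(0)=O(x^2)$, the hypothesis $(\mathrm H_s)$ gives, for $x\leq x_\mu$,
\[
\|\p_x^2v-cx^{-2}v+A^2v\|\leq C(1+x^2\mu)\mu^{-s}\leq 2C\mu^{-s}.
\]
By Step 1, $(\p_x-\i A)v(x_\mu)=O(\mu^{-s-1/2})$. Lemma \ref{bessel} yields
\[
\sup_{0<x\leq x_\mu}\big(\|\p_xv\|+(\mu+x^{-1})\|v\|\big)=O(\mu^{-s-1/2}).
\]

\emph{Step 3: the outgoing wave.} By Step 2, $u_+(x_\mu)=O(\mu^{-s-1/2})$ on $O_1$. By \eqref{split} and \eqref{transp}, the same bound holds on $O_2$ for $x_\mu\leq x\leq\varepsilon$. Now $u_+-u_-=\i(b_+-b_-)u$, and $b_+-b_-$ is elliptic. So $\mu u$ and $\p_xu$ obey this bound as well. Since $x^{-1}\leq\mu$ in this range, $(\mathrm H_{s+1/2})$ holds.
\end{proof}

\subsection{The wave front set of the propagator}

\begin{theorem}\label{wf}
\begin{enumerate}
\item If $h\in\cH$ or $h\in G\cE'(M)$, then $\WF(h)$ is a union of broken rays.
\item $\WF'(G)\subset\cC$. In particular, $\WF(Gf)$ is contained in the union of the broken rays that meet $\WF(f)$.
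\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) combines Prop.~\ref{refl} with interior propagation of singularities.

For (2), let $(\rho,\rho')\in\WF'(G_\ret)$ with $\rho\neq0$ and $\rho\neq\rho'$. Then $\rho\in\cN$. Apply interior propagation and Prop.~\ref{refl} to the kernel, in its first argument. The pair stays in $\WF'(G_\ret)$ as $\rho$ moves backwards along its broken ray, unless $\rho$ reaches $\rho'$. The kernel vanishes when its first argument is earlier than its second, so $\rho$ must reach $\rho'$.

The same argument applies to $G_\adv$, and the case $\rho=0$ is excluded by taking adjoints. Finally, $\bD G=0$ removes the non-null diagonal points.
\end{proof}

\section{Microlocal positivity}\label{s4}

We now construct the elementary step. In the statement, $h$ and $h'$ are TT solutions of $D_2h=0$ on $M$.

\begin{proposition}\label{step}
Let $\rho\in\cN^\sigma$, $\sigma=\pm$. There are an open conic neighborhood $\cO\subset\cN^\sigma$ of $\rho$ and continuous linear maps
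\[
h\mapsto Fh\in\cV'_\TT,\qquad h\mapsto\Phi h\in\cE'(\rr^n;\cc^d),
\]
whose values have fixed compact supports. With $Ch:=h-GFh$, they have the following properties.
\begin{enumerate}
\item $F:\cH\to L^2$, $\Phi:\cH\to H^{1/2}$ and $C:\cH\to\cH$ are bounded.
\item $\WF(Fh)\subset\WF(h)\cap\cN^\sigma$ and $\WF(Ch)\cap\cO=\emptyset$. If $\WF(h)\cap\cN^\sigma=\emptyset$, then $\Phi h$ is smooth.
\item For $h,h'\in\cH$,
\[
q(h,h')=q(Ch,Ch')+\sigma(\Phi h|\Phi h')_{L^2}+r(h,h').
\]
Here $|r(h,h')|\leq C_s\|h\|_{-s}\|h'\|_\cH$ for all $s$, and the Sobolev norm is taken on a fixed compact subset of $M$.
\end{enumerate}
\end{proposition}

\subsection{Parametrices}
Choose a small globally hyperbolic neighborhood $U$ of the base point of $\rho$, on which $G$ is the local propagator. Let $\Sigma=\{\tau=0\}\subset\rr^n$ be a Cauchy surface of $U$ through this point, with Gaussian time $\tau$. Let $\zeta\in T^*\Sigma$ be the restriction of $\rho$. For $(y,\eta)$ near $\zeta$, let $\xi\in\cN^\sigma$ be the null covector that restricts to $\eta$.

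Denote by $q_i$ the charge of $D_i$ on $\Sigma$. For solutions $\omega$ of $D_1$ and $h$ of $D_2$, one of which has compactly supported data,
\begin{equation}\label{adj}
q_2(K\omega,h)=q_1(\omega,\delta h).
\end{equation}
This follows from \eqref{inter}, because $K$ intertwines the local propagators.

By Prop.~\ref{fact}, the solutions of $D_i$ with wave front set in $\cN^\sigma$ are parametrized, modulo smooth solutions, by their traces on $\Sigma$. Write $U_iv$ for the solution with trace $v$. Then
\[
q_i(U_iv,U_iv')=\sigma(v|\beta_iv'),
\]
where the principal symbol of $\beta_i\in\Psi^1$ is $2|\eta|$ times the fiber metric of $V_i$.

By \eqref{inter} there are $d_1,d_2,\kappa\in\Psi^1$ such that, modulo smoothing operators,
\[
\delta U_i=U_{i-1}d_i,\qquad KU_1=U_2\kappa .
\]
Up to constant factors, the principal symbol of $d_i$ is contraction with $\xi$, which is surjective. That of $\kappa$ is the trace-free part of $\omega\mapsto\xi\odot\omega$.

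Write $\equiv$ for equality microlocally on a small conic neighborhood $O$ of $\zeta$. By \eqref{inter} and \eqref{adj},
\begin{equation}\label{cx}
d_2\kappa\in\Psi^1d_1\ \text{ modulo }\equiv,\qquad \kappa^*\beta_2\equiv\beta_1d_2 .
\end{equation}

\subsection{The gauge projection}

\begin{lemma}\label{nf}
Let $d=(n+1)(n-2)/2$, and let $J$ be the projection onto the first summand of $\cc^d\oplus\cc^n$. There are $\Xi\in\Psi^{-1/2}(\cc^d\oplus\cc^n,V_2)$ and $\Xi^\sharp\in\Psi^{1/2}(V_2,\cc^d\oplus\cc^n)$ such that
\[
d_2\Xi\equiv0,\qquad \Xi^*\beta_2\Xi\equiv J,\qquad \Xi^\sharp\Xi\equiv1,
\]
and $\Xi\Xi^\sharp v\equiv v$ whenever $d_2v\equiv0$.
\end{lemma}

\begin{proof}
The kernel of the symbol of $d_2$ is the space of trace-free elements of $S^2(\xi^\perp)$. The metric on $\xi^\perp$ is nonnegative, with kernel $\cc\xi$. Hence the fiber metric on this space is nonnegative. Its kernel is $\xi\odot\xi^\perp$, which has dimension $n$ and codimension $d$.

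An operator whose symbol takes values in the kernel of the symbol of $d_i$ can be corrected, using a right parametrix of $d_i$, so that $d_i$ annihilates it on $O$. The correction does not change its principal symbol.

In this way choose $\iota\in\Psi^{-3/2}(\cc^n,V_1)$ with $d_1\iota\equiv0$ and with symbol an isomorphism onto $\xi^\perp$. Set $\Xi_1=\kappa\iota$. By \eqref{cx}, $d_2\Xi_1\equiv0$ and $\Xi_1^*\beta_2\equiv\iota^*\beta_1d_2$.

Next choose $\Xi_0\in\Psi^{-1/2}(\cc^d,V_2)$ with $d_2\Xi_0\equiv0$ and with symbol an isomorphism onto a complement of $\xi\odot\xi^\perp$ in the above kernel. Then $\Xi_0^*\beta_2\Xi_0$ has positive definite principal symbol. Multiplying $\Xi_0$ by a microlocal inverse square root, we arrange that $\Xi_0^*\beta_2\Xi_0\equiv1$. So $\Xi=(\Xi_0,\Xi_1)$ has the first two properties.

Finally choose $\Xi_2\in\Psi^{-1/2}$ with $d_2\Xi_2$ elliptic. The square system $(\Xi,\Xi_2)$ is elliptic on $O$; let $(\Xi^\sharp,\Xi_2^\sharp)$ be its parametrix. Applying $d_2$ to $1\equiv\Xi\Xi^\sharp+\Xi_2\Xi_2^\sharp$ shows that $\Xi_2^\sharp v\equiv0$ if $d_2v\equiv0$.
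\end{proof}

\subsection{Proof of Prop.~\ref{step}}
Take a scalar selfadjoint $\vartheta\in\Psi^0$, microsupported in $O$ and microlocally equal to $1$ on a smaller neighborhood $O'$ of $\zeta$. Using a parametrix of $1+\vartheta^2$, define
\[
\alpha_0=2\vartheta^2(1+\vartheta^2)^{-1},\qquad \alpha_1=2\vartheta(1+\vartheta^2)^{-1}.
\]
Modulo smoothing operators they are selfadjoint, and
\begin{equation}\label{ims}
2\alpha_0-\alpha_0^2=\alpha_1^2,\qquad \alpha_0=1\ \text{ on }O'.
\end{equation}
We take the kernels of $\alpha_0,\alpha_1,\Xi,\Xi^\sharp$ compactly supported in $\Sigma\times\Sigma$.

Given $h$, let $v$ be the trace of its component of frequency $\sigma$. The two frequency components have disjoint wave front sets and $\delta h=0$, so $d_2v$ is smooth. Set
\[
a=\Xi^\sharp v,\qquad \Phi h=J\alpha_1a,\qquad h^\flat=U_2\Xi\alpha_0a .
\]
Then $h^\flat$ is a spatially compact solution of $D_2$ in $U$, and $\delta h^\flat$ is smooth. Moreover $\WF(h^\flat)\subset\WF(h)\cap\cN^\sigma$. By Lemma \ref{nf} and \eqref{ims}, $h-h^\flat$ is regular on the set $\cO$ formed by the bicharacteristics of $\cN^\sigma|_U$ through $O'$.

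\emph{A TT source for $h^\flat$.} Let $\chi$ pass from $0$ to $1$ in a thin layer around $\Sigma$. Let $B$ be a right parametrix of $\delta$ on $V_2$, with kernel supported close to the diagonal. Define
\[
z=\chi h^\flat-B[\delta,\chi]h^\flat,\qquad f^\flat=D_2z,\qquad Fh=\Pi f^\flat .
\]
The tensor $f^\flat$ is compactly supported in $U$. Since $\delta z$ is smooth, so is $\delta f^\flat=D_1\delta z$. Hence $Fh-f^\flat$ is smooth by Lemma \ref{proj}.

By \eqref{lift}, $\bD z-f^\flat$ and $\bD h^\flat$ are smooth. In $U$ we therefore have $G_\ret f^\flat=z$ and $G_\adv f^\flat=z-h^\flat$ modulo smooth tensors. It follows that
\begin{equation}\label{GF}
GFh=h^\flat\quad\text{modulo }C^\infty(U).
\end{equation}
This proves (2).

If $h\in\cH$, then $v\in H^1_{\rm loc}$, $a\in H^{1/2}$, $h^\flat\in H^1_{\rm loc}$ and $f^\flat\in L^2$, with continuous dependence on $h$. This proves (1).

\emph{The identity (3).} Each smooth error term above depends continuously on $h$ in every negative Sobolev norm, by the closed graph theorem. Write $\simeq$ for equality modulo forms that are bounded in all negative Sobolev norms of $h$ and $h'$ on a fixed compact set.

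We use \eqref{q}, Green's formula and $D_2h'=0$. We also use that components of opposite frequencies are orthogonal modulo smoothing. Together with Lemma \ref{nf}, this gives
\[
q(GFh,h')\simeq\big([D_2,\chi]h^\flat\,|\,\i h'\big)=q_2(h^\flat,h')\simeq\sigma(\Xi\alpha_0a|\beta_2v')\simeq\sigma(\alpha_0a|Ja').
\]
In the same way, using \eqref{GF},
\[
q(GFh,GFh')\simeq\sigma(\alpha_0a|J\alpha_0a').
\]
Expanding $q(Ch,Ch')$ and applying \eqref{ims}, we find
\[
q(h,h')-q(Ch,Ch')\simeq\sigma\big(a\,|\,J(2\alpha_0-\alpha_0^2)a'\big)\simeq\sigma(\Phi h|\Phi h').
\]
This proves (3). \qed

\section{Proof of Thm.~\ref{main2}}\label{s5}

\subsection{Iteration}
Cover $\cN$ by countably many sets $\cO_j$ given by Prop.~\ref{step}, with associated data $\sigma_j,F_j,\Phi_j,C_j$. Set
\[
h^{(0)}=h,\qquad h^{(j)}=C_jh^{(j-1)},\qquad \Psi_jh=\Phi_jh^{(j-1)}.
\]
Each $\Psi_j:\cH\to H^{1/2}$ is bounded. If $h=Gf$, then $h^{(j)}=Gf^{(j)}$ with $f^{(j)}=f^{(j-1)}-F_jh^{(j-1)}$. The map $f\mapsto f^{(j)}$ is continuous on $\cV'_\TT$ and preserves smoothness.

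Let $\Omega_i$ be an exhaustion of $M$ by compact sets. Choose $N_i$ such that $\cO_1,\dots,\cO_{N_i}$ cover $\cN|_{\Omega_i}$.

\begin{lemma}\label{iter}
Let $f\in\cV'_\TT$ be supported in $\Omega_i$.
\begin{enumerate}
\item $\Psi_jGf$ is smooth if $j>N_i$, or if $\WF(f)\cap\cN^{\sigma_j}=\emptyset$.
\item If $f$ is smooth, then for all $h\in\cH$ and all $s$,
\[
\Big|q(Gf,h)-\sum_{j\leq N_i}\sigma_j(\Psi_jGf|\Psi_jh)\Big|\leq C_{i,s}\|f\|_{-s}\|h\|_\cH .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ belong to $\cH$ or to $G\cV'_\TT$. By Thm.~\ref{wf} and Prop.~\ref{step}(2), the sets $\WF(h^{(j)})$ form a decreasing sequence of unions of broken rays. The $j$-th set contains no ray that meets $\cO_1\cup\dots\cup\cO_j$.

If $h=Gf$, all rays in $\WF(h)$ pass over $\Omega_i$. So $h^{(j)}$ is smooth for $j\geq N_i$. Since the rays preserve $\cN^\pm$, (1) follows.

To prove (2), write $N=N_i$ and apply Prop.~\ref{step}(3) $N$ times. The remainders $r$ satisfy the required bound. By \eqref{q}, the only other term is $(f^{(N)}|\i h^{(N)})$.

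Let $\Gamma_1$ be the union of $T^*M|_{\Omega_i}\setminus0$ and the rays passing over $\Omega_i$. Let $\Gamma_2$ be the union of the rays that avoid $\cO_1\cup\dots\cup\cO_N$. These are disjoint closed cones. We have $\WF(f^{(N)})\subset\Gamma_1$ for every $f\in\cV'_\TT$ supported in $\Omega_i$, and $\WF(h^{(N)})\subset\Gamma_2$ for every $h\in\cH$.

Choose a properly supported $A\in\Psi^0$ that is microlocally $1$ near $\Gamma_1$ and $0$ near $\Gamma_2$. Then
\[
(f^{(N)}|h^{(N)})=\big((1-A)f^{(N)}|h^{(N)}\big)+\big(f^{(N)}|A^*h^{(N)}\big).
\]
By the closed graph theorem, $f\mapsto(1-A)f^{(N)}$ is continuous from $H^{-s}$ to $\coinf$, and $h\mapsto A^*h^{(N)}$ is continuous from $\cH$ to $C^\infty$. Both terms therefore satisfy the bound.
\end{proof}

\subsection{High-frequency cutoffs}
Let $\chi_j=\mathbf 1_{[R_j,\infty)}(|D|)$ on $L^2(\rr^n)$. We choose $R_j$ so large that
\begin{equation}\label{cut}
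\|\chi_j\Psi_jh\|\leq2^{-j}\|h\|_\cH,\qquad \|\chi_j\Psi_jGf\|\leq2^{-j}\|f\|_{-j}.
\end{equation}
The first bound is required for all $h\in\cH$. The second is required for all $f\in\cV_\TT$ supported in some $\Omega_i$ with $i\leq j$ and $N_i<j$. These are finitely many conditions. They can be met because, by Lemma \ref{iter}(1) and the closed graph theorem, the maps in question are bounded into $H^{1/2}$.

Let $\mathbf q$ be the bounded selfadjoint operator on $\cH$ that represents $q$. Define
\[
\mathbf m^\pm=\sum_{\sigma_j=\pm}\Psi_j^*\chi_j\Psi_j\geq0,\qquad \mathbf r=\mathbf q-\mathbf m^++\mathbf m^- .
\]
The series converge in norm by \eqref{cut}. We claim that
\begin{equation}\label{rem}
\|\mathbf rGf\|_\cH\leq C_{i,s}\|f\|_{-s}\qquad\text{for all }s\text{ and all }f\in\cV_\TT\text{ supported in }\Omega_i .
\end{equation}
By Lemma \ref{iter}(2) we only have to estimate two kinds of terms. For $j\leq N_i$ we need to bound $(1-\chi_j)\Psi_jGf$, and $1-\chi_j$ is smoothing. For $j>N_i$ we need to sum the norms of $\chi_j\Psi_jGf$. Each of them is bounded by $C\|f\|_{-s}$ by Lemma \ref{iter}(1), and the tail is controlled by \eqref{cut}. This proves \eqref{rem}.

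\subsection{Positivity}
Let $\mathbf r_\pm\geq0$ be the positive and negative parts of $\mathbf r$. The forms
\[
\Lambda_1^\pm=\langle\cdot,(\mathbf m^\pm+\mathbf r_\pm)\cdot\rangle_\cH
\]
are bounded and nonnegative, and $\Lambda_1^+-\Lambda_1^-=q$.

Say that a bounded form $\Lambda\geq0$ on $\cH$ has \emph{type} $\pm$ if
\[
\Lambda(G\Theta Af,G\Theta Af)\leq C_{A,s}\|f\|_{-s}^2
\]
for all $s$ and every compactly supported $A\in\Psi^0(M)$ with $\WF'(A)\cap\cN^\pm=\emptyset$. This is the Hilbert space form of the wave front condition \cite{SVW}. It passes to every smaller nonnegative form.

The form of $\mathbf m^\pm$ has type $\pm$. Indeed, each term satisfies the estimate by Lemma \ref{iter}(1) and the closed graph theorem, and the tail is controlled by \eqref{cut}.

The forms of $\mathbf r_\pm$ have both types. To see this, note that $\|\mathbf r_\pm h\|\leq\|\mathbf rh\|$. By \eqref{rem}, the hermitian form $\langle G\Theta f,\mathbf r_\pm G\Theta f'\rangle$ is locally bounded by $C_s\|f\|_{-s}\|f'\|_0$ for all $s$. By symmetry and interpolation, it has a smooth kernel.

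Thus $\Lambda_1^\pm$ has type $\pm$. Complex conjugation exchanges $\cN^+$ and $\cN^-$, and $q(\bar h,\bar h)=-q(h,h)$. So the forms
\[
\Lambda_2^\pm(h,h)=\tfrac12\big(\Lambda_1^\pm(h,h)+\Lambda_1^\mp(\bar h,\bar h)\big)
\]
have all the properties of $\Lambda_1^\pm$, and are in addition exchanged by conjugation.

\subsection{Gauge invariance and purity}
Let $\cH_2$ be the Hilbert space obtained from $\cH$ with the scalar product $\Lambda_2^++\Lambda_2^-$. On it, $q=\langle\cdot,T\cdot\rangle$ with $-1\leq T\leq1$, and $\Lambda_2^\pm=\langle\cdot,\frac12(1\pm T)\cdot\rangle$. Let $T_\pm$ be the positive and negative parts of $T$, and define
\[
\Lambda^\pm=\langle\cdot,T_\pm\cdot\rangle,\qquad \lambda^\pm(f,f')=\Lambda^\pm(G\Theta f,G\Theta f').
\]

Condition (pos) is clear. Condition (ccr) follows from \eqref{q}, since conjugation anticommutes with $T$.

If $f\in\cV_0$, then $TG\Theta f=0$, because $G\cV_\TT$ is dense in $\cH_2$. Hence $T_\pm G\Theta f=0$, which is (g.i.).

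On the completion for $\Lambda^++\Lambda^-=\langle\cdot,|T|\cdot\rangle$, the forms $\Lambda^\pm$ are represented by complementary projections. So the state is pure; see \cite[Sect.~3]{GW}.

Finally, $T_\pm\leq\frac12(1\pm T)$ gives $\Lambda^\pm\leq\Lambda_2^\pm$. Hence $\Lambda^\pm$ is bounded on $\cH$, which is the energy bound in the theorem, and it has type $\pm$. By the Cauchy--Schwarz inequality,
\[
\WF'(\lambda^\pm)\subset(\cN^\pm\cup0)\times(\cN^\pm\cup0).
\]
These two sets meet only in the zero section. So both wave front sets are contained in $\WF'(\lambda^+-\lambda^-)=\WF'(\Theta^*G\Theta)$. By Lemma \ref{proj} and Thm.~\ref{wf}, this set is contained in $\cC$. We conclude that $\WF'(\lambda^\pm)\subset\cC\cap(\cN^\pm\times\cN^\pm)$. \qed

\appendix

\section{Background on pseudodifferential calculus}\label{sA}

We use classical matrix-valued operators, properly supported unless stated otherwise. The following is the local content of \cite[Sects.~5 and 6]{GW}; see also \cite[Sect.~5]{GMW} for tensor fields.

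\begin{proposition}\label{fact}
Let $D=\p_\tau^2+r\p_\tau+a(\tau)$, where $r$ is a scalar function and $a(\tau)\in\Psi^2$ has scalar principal symbol $\varpi^2>0$. There are $b_\pm(\tau)\in\Psi^1$, with principal symbols $\pm\varpi$, such that
\[
D=(\p_\tau+\i b_\pm+r)(\p_\tau-\i b_\pm)\quad\text{modulo }C^\infty_\tau\Psi^{-\infty}.
\]
Suppose in addition that $D$ is normally hyperbolic and formally selfadjoint. Let $U^\pm v$ be the solution with Cauchy data $(v,\i b_\pm(0)v)$. Then:
\begin{enumerate}
\item $\WF(U^\pm v)$ consists of the bicharacteristics in $\cN^\pm$ through $\WF(v)$.
\item Modulo smooth solutions, every solution equals $U^+v^++U^-v^-$. The $v^\pm$ are obtained from its Cauchy data by pseudodifferential operators of orders $0$ and $-1$.
\item For the charge $q(h,h')=(h|\i^{-1}\p_\tau h')_\Sigma+(\i^{-1}\p_\tau h|h')_\Sigma$, the form $q(U^+v,U^-v')$ is smoothing.
\end{enumerate}
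\end{proposition}

We also use the standard transport estimate. Let $(\p_x+\i b(x))v=\varphi$ on an interval $I$, where $b\in\Psi^1$ has a real scalar principal symbol and $v$ is bounded in some Sobolev space. Let $a(x)$ be a compactly supported scalar symbol that is constant along the bicharacteristics, and let $a'=1$ near $\supp a$. Then, for $x_1\in I$,
\begin{equation}\label{transp}
\sup_I\|a_\mu v\|\leq C\Big(\|a_\mu v(x_1)\|+\int_I\|a_\mu\varphi\|\,dx+\mu^{-1}\sup_I\|a'_\mu v\|\Big)+O(\mu^{-\infty}).
\end{equation}
This is the $L^2$ energy estimate for $a_\mu v$. Indeed, $[\p_x+\i b,a_\mu]$ is $O(\mu^{-1})$ and is microsupported in $\supp a$.

\section{Some auxiliary results}\label{sB}

\subsection{Right inverses preserving compact supports}
The next result belongs to the family of Bogovskii-type constructions \cite{Bo}. We include a short proof that works in Lorentzian signature.

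\begin{proposition}\label{bog}
Let $L$ be either $K$ or $\phi\mapsto P(\phi g)$. There is a real operator $B$ such that $L^*Bf=f$ for every $f\in\cE'$ orthogonal to $\Ker L$. It is the sum of a properly supported right parametrix of $L^*$ and a continuous operator $\cE'\to\coinf$.
\end{proposition}

\begin{proof}
Both operators have injective principal symbol and are of finite type. The latter means that a finite jet $jw$ of $w$ satisfies $\nabla^{\rm jet}jw=L'Lw$, for some connection $\nabla^{\rm jet}$ and some differential operator $L'$. This is clear for $\nabla^2\phi-\phi g$. For $K$ it is the prolongation of the conformal Killing equation \cite{BEG}. In particular $\Ker L$ is finite-dimensional and consists of smooth sections.

Let $\Omega$ be a compact domain with smooth boundary. Choose vector fields $X_y=X_0+\sum y_iX_i$, where $X_0$ points strictly inward on $\p\Omega$ and the $X_i$ span $TM$ over $\Omega$. For small $y$ and $s>0$, the flows $\varphi^s_y$ map $\Omega$ into itself, and $y\mapsto\varphi_y^s(m)$ is a submersion for every $m\in\Omega$.

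Integrate $\nabla^{\rm jet}jw=L'Lw$ along these flows up to a small time, and average over $y$ with a smooth probability density. This gives $w=S_0w+B_0Lw$ on $\Omega$, where $S_0$ has a smooth kernel.

The transposes $S_0^*$ and $B_0^*$ are built from differential operators and averages of push-forwards by the $\varphi^s_y$. They therefore preserve the Fr\'echet space $C^\infty_\Omega$ of smooth sections supported in $\Omega$. On this space $L^*B_0^*=1-S_0^*$, and $S_0^*$ is compact.

By Riesz theory, $1-S_0^*$ has closed range of finite codimension, and a continuous right inverse on that range. So a linear functional on $\coinf(M)$ that vanishes on $L^*\coinf$ is continuous on every $C^\infty_\Omega$. It is therefore an element of $\Ker L$. It follows that $L^*\coinf=(\Ker L)^\perp$, and that $L^*$ has a continuous right inverse $B_\Omega:C^\infty_\Omega\cap(\Ker L)^\perp\to\coinf$.

Let $e_a$ be a basis of $\Ker L$, with dual test sections $\psi_a$. Let $\chi_i$ be a locally finite partition of unity with compact supports. With sufficiently large domains $\Omega_i$, set
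\[
B'f=\sum_iB_{\Omega_i}\Big(\chi_if-\sum_a(e_a|\chi_if)\psi_a\Big).
\]
This operator is continuous on $\coinf$, and $L^*B'=1$ on $(\Ker L)^\perp$. If $B_1$ is a properly supported right parametrix of $L^*$, we take for $B$ the real part of $B_1+B'(1-L^*B_1)$.
\end{proof}

\subsection{Behavior at the boundary}
In the rest of this appendix, $c=(n^2-1)/4$ and $s_\pm=(1\pm n)/2$.

\begin{lemma}\label{frob}
There is an $m_0$ with the following property. If $u\in L^2_xH^m_{y,\rm loc}$ solves \eqref{ode}, then $(x\p_x)^ju=O(x^{s_+})$ in $H^{m-m_0}_{y,\rm loc}$ for $j\leq2$.
\end{lemma}

\begin{proof}
The equation reads $(x\p_x-s_+)(x\p_x-s_-)u=(xW+x^2Q)u$. Set $L^2_\sigma=x^\sigma L^2(dx/x)$, and suppose that $u\in L^2_\sigma H^m$ with $\sigma>s_-$. Variation of constants and Hardy's inequality give
\[
(x\p_x)^ju\in x^{s_+}H^{m-2}+L^2_{\sigma'}H^{m-2},\qquad j\leq2,
\]
for any $\sigma'\in[\sigma,\sigma+1]$ other than $s_+$. The solution $x^{s_-}$ is absent because $\sigma>s_-$.

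Starting from $\sigma=-\frac12>s_-$, we reach $\sigma'>s_+$ in finitely many steps. Sobolev embedding in $\log x$ gives the claim for $j\leq1$. The equation then gives it for $j=2$.
\end{proof}

\subsection{An estimate for the Bessel equation}

\begin{lemma}\label{bessel}
Let $A$ be selfadjoint on a Hilbert space, with $\mu/C_0\leq A\leq C_0\mu$. Suppose that $v''-cx^{-2}v+A^2v=\varphi$ on $(0,x_1]$ and that $v/x$ is bounded. If $\mu x_1$ is large enough, then
\[
\sup_{0<x\leq x_1}\big(\|v'\|+(\mu+x^{-1})\|v\|\big)\leq C\Big(\|v'(x_1)-\i Av(x_1)\|+\int_0^{x_1}\|\varphi\|\,dx\Big),
\]
where $C$ depends only on $C_0$ and $n$.
\end{lemma}

\begin{proof}
Let $j(z)=\sqrt zJ_{n/2}(z)$ and $k(z)=\sqrt zH^{(1)}_{n/2}(z)$. These functions and their first derivatives are bounded for $z\geq1$. As $z\to0$ they behave like $z^{s_+}$ and $z^{s_-}$ respectively. A constant multiple of
\[
\mathcal G(x,x')=A^{-1}j\big(A\min(x,x')\big)\,k\big(A\max(x,x')\big)
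\]
is a Green kernel for the equation. Since $s_++s_-=1$ and $s_+\geq1$, the spectral theorem gives
\[
\|\p_x\mathcal G\|+(\mu+x^{-1})\|\mathcal G\|\leq C .
\]
The corresponding particular solution $v_0$ therefore obeys the estimate.

The difference $v-v_0$ solves the homogeneous equation and is $O(x)$. So it equals $j(Ax)e$ for some vector $e$. As $z\to\infty$, $|j'(z)-\i j(z)|$ tends to a nonzero constant. Hence $\mu\|e\|$ is bounded by the right side of the estimate. Since $j$, $j'$ and $j(z)/z$ are bounded, the lemma follows.
\end{proof}

\end{document}
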